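\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setenumerate[1]{label={\arabic*)}}
\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Cov}[1]{#1\textup{-Cov}}
\newcommand{\GCov}{\Cov{G}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\Di}[1]{\mathrm{D}(#1)}
\newcommand{\alA}{\mathscr{A}}
\newcommand{\shF}{\mathcal{F}}
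\newcommand{\shO}{\mathcal{O}}
\newcommand{\stZ}{\mathcal{Z}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\arr}{\longrightarrow}

\title{A norm equation for ramified Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Fix a scheme $S$ and a finite locally free group scheme $G$ over it.
Following Tonini \cite{T1}, a \emph{$G$-cover} of an $S$-scheme $T$ is
a $T$-scheme $\Spec\alA$ with an action of $G$ such that $\alA$, once
its multiplication is forgotten, is fppf locally the regular
representation. These objects form an algebraic stack $\GCov$, in which
the torsors form an open substack $\BG$. The basic question about its
geometry is whether every $G$-cover is a degeneration of torsors.

Covers under abelian groups can be described by invertible sheaves and
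maps between them, as in the work of Pardini \cite{Pa}. From such a
description one sees that the answer is yes for $\mu_2$ and $\mu_3$,
and no for most other diagonalizable groups \cite[Chapter 3]{T1}. For
non abelian linearly reductive groups Tonini proved that the answer is
always no. The purpose of this paper is to give a short proof of that
theorem.

The thesis \cite{T1} does not single out one main theorem. Its general
theory has three principal results, whose later versions are Theorems
A, B and C of \cite{T2}, and we regard reducibility as the main one.
We prove the other two as well; the three proofs are independent. The
chapters of \cite{T1} on diagonalizable groups and on $S_3$ are not
treated. The results are listed below in the order of the sections.

\subsection{Reducibility.}

\begin{thm*}
\textup{[\ref{thm:main}]} Let $G$ be linearly reductive and non
abelian. Then $\GCov$ is reducible. When $S$ is connected, it remains
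reducible after every non empty base change.
\end{thm*}

Two proofs are known to us. The one in \cite[Section 4.3]{T1} converts
equivariant algebras into monoidal functors and decomposes their stack
by rank functions, for which representations are lifted by deformation
theory and Artin approximation. It then shows over strict
Henselizations that induction from a subgroup preserves and reflects
the closure of the torsors. Finally it reduces to groups with a normal
abelian subgroup of prime index and analyses their irreducible
representations. The proof in \cite{T2} also uses monoidal functors,
and rests on the theorem that induction is an \'etale morphism between
stacks of equivariant algebras.

We replace these steps by one equation. An open and closed
diagonalizable subgroup $H$ of $G$ grades the algebra of a $G$-cover as
$\alA=\bigoplus_m\alA_m$. For a torsor $\alA_\chi$ locally contains a
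unit, so that
\[
\det(a\mid\alA_\chi)=\det(a\mid\alA_0)\qquad\text{for }a\in\alA_0 .
\]
If some element normalizing $H$ moves the character $\chi$, we write
down a $G$-cover and an element $a$ for which the two sides are $1$ and
$0$. A theorem of Zassenhaus \cite{Za}, whose short proof we include,
provides $H$ and $\chi$. The only substantial result quoted is the
local structure of linearly reductive groups \cite{AOV}, which both
earlier proofs use too.

The idea of the test cover is Tonini's: it is induced from a square
zero algebra having the wrong multiplicities. Our contribution is the
equation which separates it from the torsors, and with it an argument
that works directly over any base.

\subsection{Monoidal functors.}

\begin{thm*}
\textup{[\ref{thm:monoidal}]} Over an affine base, equivariant
quasi-coherent algebras are equivalent to left exact, lax symmetric
monoidal functors on representations. The $G$-covers correspond to
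those whose underlying linear functor is fppf locally the forgetful
one.
\end{thm*}

This is proved in \cite[Section 4.2]{T1} by computations with
comodules, and is deduced in \cite{T2} from the general theory of
\cite{T4}. We work with modules over the group algebra, where one
formula accounts for the multiplication, the unit and all the axioms.
The method is the standard one of Eilenberg--Watts \cite{Wa} and Day
\cite{Day}, and we claim only brevity for it.

\subsection{Regularity.}

\begin{thm*}
\textup{[\ref{thm:regular}]} Let $G$ be \'etale and linearly reductive
and let $X\arr Y=X/G$ be a cover of degree $\rk G$, with $Y$ integral,
noetherian, regular in codimension $1$ and of positive dimension. Then
$X$ is regular in codimension $1$ exactly when the discriminant
vanishes to order less than $\rk G$ along every prime divisor of $Y$.
\end{thm*}

In \cite[Theorem 4.4.7]{T1} this is proved by induction on the group,
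assuming that the stabilizers are solvable. That assumption was removed
in \cite{T2,T3} by comparing the algebra with its normalization. We
observe instead that the condition on the discriminant makes the
maximal ideal isomorphic to the dual of the algebra. Testing regularity
through the trace form and the multipliers of the maximal ideal is
familiar from the theory of orders \cite{BL,Ko}.

\subsection{Notation.}

\paragraph{General.}
A \emph{cover} is a finite locally free morphism. Algebras are
commutative, associative and unital, except for the group algebra in
Section \ref{sec:monoidal}. We write $\stZ_G$ for the schematic closure
of $\BG$ in $\GCov$.

\paragraph{Representation theory.}
Groups act on schemes on the right. The regular representation
$\shO_S[G]$ is the algebra of functions on $G$, with
$(y\cdot f)(x)=f(xy)$. We write $\QCoh^G$ for equivariant
quasi-coherent sheaves and $\Loc^G$ for those that are locally free of
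finite rank. The group $G$ is \emph{linearly reductive} if
$\shF\mapsto\shF^G$ is exact on $\QCoh^GS$. The diagonalizable group
with character group $M$ is $\Di M$, and $M$ is written additively.

In the last two sections only, a linearly reductive $G$ is called
\emph{good} if it comes with a finite collection $I\subseteq\Loc^GS$ of
sheaves of everywhere positive rank such that evaluation
\begin{equation}\label{eq:good}
\bigoplus_{V\in I}(V^\vee\otimes\shF)^G\otimes V\arr\shF
\end{equation}
is an isomorphism for all $S$-schemes $T$ and all $\shF\in\QCoh^GT$.

\section{Preliminaries on covers and split groups.}

We recall why $\GCov$ is algebraic, and state the structure theorem
that we need.

The equivariant algebra structures on the representation $\shO_S[G]$
form a scheme, cut out by finitely many equations in a vector bundle.
The group of equivariant automorphisms of $\shO_S[G]$ is smooth, being
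open in the vector bundle $\End^G(\shO_S[G])\simeq\shO_S[G]^\vee$. By
definition $\GCov$ is the quotient stack of the first by the second, so
it is algebraic. A $G$-cover $\Spec\alA$ of $T$ is a torsor when the
map $\alA\otimes\alA\arr\alA\otimes\shO_T[G]$ given by the action is
invertible. Hence $\BG$ is open in $\GCov$. Both stacks commute with
base change on $S$.

\begin{defn}
A group scheme over a ring $C\neq0$ is \emph{split} if it has the form
$\Di N\rtimes\Gamma$, where $\Gamma$ is a finite group acting on a
finite abelian group $N$, and $C$ is an algebra over
$\Z[1/|\Gamma|,\zeta]$ for a primitive $|\Gamma|$-th root of unity
$\zeta$.
\end{defn}

\begin{thm}\label{thm:AOV}
\textup{\cite[Propositions 2.6, 2.13 and Lemma 2.16]{AOV}} A finite
locally free, linearly reductive group scheme is fppf locally the
semidirect product of a diagonalizable normal subgroup and a constant
group of invertible order.
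\end{thm}

After shrinking the base and adjoining $\zeta$, this says that $S$ has
an fppf covering by spectra of rings over which $G$ is split.

\section{Reducibility through norms.}

This section proves the main theorem, \cite[Theorem 4.3.1]{T1}. We
first find an equation satisfied by torsors, then a cover which
violates it, and finally a subgroup to which both apply.

\begin{thm}\label{thm:main}
Let $G$ be a finite locally free, linearly reductive, non abelian group
scheme over $S$. Then $\GCov$ has a non empty open substack disjoint
from $\BG$, and so it is reducible. If $S$ is connected, the same holds
for $\GCov\times_SS'$ for every non empty $S$-scheme $S'$.
\end{thm}

\subsection{An equation and a cover.}

In this subsection $G$ is defined over a ring $C\neq0$, and $H=\Di M$
is a subgroup such that
\[
G=g_1H\sqcup\dots\sqcup g_nH\qquad\text{with }g_i\in G(C),\ g_1=1 .
\]
Let $\Spec\alA$ be a $G$-cover of a $C$-scheme $T$. The action of $H$
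makes $\alA=\bigoplus_{m\in M}\alA_m$ a graded algebra. Each $\alA_m$
is locally free of rank $n$, because $\alA$ is fppf locally
$\shO_T[G]\simeq\shO_T[H]^n$ as a representation of $H$. The
determinant of multiplication,
\[
\Nm_m(a)=\det(a\colon\alA_m\arr\alA_m)\qquad(a\in\alA_0),
\]
is a form of degree $n$ in $a$. Thus $\Nm_m$ is a section of
$\Sym^n(\alA_0^\vee)$. The construction commutes with isomorphisms and
base change, so it defines a section of a vector bundle on $\GCov$.

\begin{lem}\label{lem:norm}
On $\BG$ we have $\Nm_m=\Nm_0$ for all $m\in M$.
\end{lem}

\begin{proof}
The claim is fppf local, so let $\alA=\shO_T[G]$ as an algebra. The
function $u(g_ih)=m(h)$ is a unit of weight $m$. Multiplication by $u$
is an $\alA_0$-linear isomorphism $\alA_0\arr\alA_m$.
\end{proof}

\begin{lem}\label{lem:cover}
Suppose that $g\in G(C)$ normalizes $H$ and that $\chi\neq\psi$ are
elements of $M$ with $\psi(h)=\chi(ghg^{-1})$. Then there are a
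$G$-cover $\Spec A$ of $\Spec C$ and an element $a\in A_0$ with
$\Nm_\chi(a)=1$ and $\Nm_0(a)=0$.
\end{lem}

\begin{proof}
Decompose $C[G]$ under \emph{left} translation by $H$:
\[
C[G]=\bigoplus_{m\in M}L_m,\qquad L_m=\{f\mid f(hx)=m(h)f(x)\}.
\]
Since $G$ acts by right translation, $L_0$ is a $G$-equivariant algebra
and every $L_m$ is a $G$-equivariant $L_0$-module. The map
$f(x)\mapsto f(gx)$ is an isomorphism $L_\chi\simeq L_\psi$ of
representations of $G$. Note that neither $\chi$ nor $\psi$ is $0$.
Replace $L_\chi$ by a second copy of $L_\psi$, that is, set
\[
A=L_0\oplus J,\qquad J=L_\psi\oplus\bigoplus_{m\neq0,\chi}L_m ,
\]
and make $A$ an $L_0$-algebra by declaring $J^2=0$. This is an
equivariant algebra, isomorphic to $C[G]$ as a representation. So it
defines a $G$-cover.

Let $e\in L_0$ be the characteristic function of $H$. It is an
idempotent of $A$ fixed by $H$, so $e\in A_0$. For $f\in L_m$, the
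function $ef$ equals $f(1)\,m$ on $H$ and vanishes elsewhere. Hence
$eL_m$ is free of rank one, and $H$ acts on it with weight $m$. Since
$L_\chi$ was left out of $A$, we get
\[
eA_\chi=0,\qquad eA_0=Ce .
\]
So $a=1-e$ is the identity on $A_\chi$, while it kills the direct
summand $Ce$ of $A_0$.
\end{proof}

\subsection{The choice of the subgroup.}

The next lemma is due to Zassenhaus \cite{Za}. The counting argument is
classical; see also \cite{Ro}.

\begin{lem}\label{lem:Zassenhaus}
A finite non abelian group $\Gamma$ has an abelian subgroup $K$ and an
element $g$ which normalizes $K$ without centralizing it.
\end{lem}

\begin{proof}
Passing to a minimal non abelian subgroup, we may assume that all
proper subgroups of $\Gamma$ are abelian. Let $Z$ be the centre. For
$x\notin Z$ the centralizer $K_x$ is proper, hence abelian. If
$y\in K_x\setminus Z$ then $K_x\subseteq K_y$, and by symmetry
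$K_x=K_y$. So the distinct sets $K_x\setminus Z$ partition
$\Gamma\setminus Z$.

Suppose that the lemma fails. Then an element normalizing $K_x$
commutes with $x$, so $K_x$ is its own normalizer. The number of non
central elements lying in a conjugate of $K_x$ is therefore
\[
c_x=[\Gamma:K_x]\,(|K_x|-|Z|)=|\Gamma|-[\Gamma:K_x]\,|Z| .
\]
From $Z\subsetneq K_x\subsetneq\Gamma$ we get
$|\Gamma|/2\le c_x<|\Gamma|-|Z|$. By the second inequality some non
central $y$ lies in no conjugate of $K_x$. Then $\Gamma$ has at least
$c_x+c_y\geq|\Gamma|$ non central elements, which is absurd.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Choose an fppf covering of $S$ by spectra of rings over which $G$ is
split. Commutativity is fppf local, so $G_C=\Di N\rtimes\Gamma$ is non
abelian for one of these rings $C$. There are two cases.
\begin{itemize}
\item Some $g\in\Gamma$ acts non trivially on $N$. Take $H=\Di N$.
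\item We have $G_C=\Di N\times\Gamma$ with $\Gamma$ non abelian. Take
$K$ and $g$ from Lemma \ref{lem:Zassenhaus} and set $H=\Di N\times K$.
This is diagonalizable, since $C$ is a $\Z[1/|\Gamma|,\zeta]$-algebra.
\end{itemize}
In both cases $G_C$ is a disjoint union of cosets $g_iH$ with
$g_i\in\Gamma$, and $g$ normalizes $H$ and moves one of its characters
$\chi$. Let $U\subseteq\Cov{G_C}$ be the open substack where
$\Nm_\chi-\Nm_0$ does not vanish. It contains no torsor by Lemma
\ref{lem:norm}, and it is non empty by Lemma \ref{lem:cover}. The
projection $\Cov{G_C}\arr\GCov$ is flat and locally of finite
presentation, hence open. The image of $U$ is thus a non empty open
substack disjoint from the non empty open substack $\BG$.

Now let $S$ be connected. A fibre of a split group is abelian exactly
when $\Gamma$ is abelian and acts trivially on $N$, and this does not
depend on the fibre. The members of our covering have open images, so
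the set of $s\in S$ with $G_s$ non abelian is open and closed. It
contains the image of $\Spec C$, so it is all of $S$. Therefore
$G_{S'}$ is non abelian for every non empty $S'$. It is still fppf
locally split, and the first part applies to it.
\end{proof}

\begin{rem}
For $G=\mu_3\rtimes\Z/2\Z$ and $H=\mu_3$, the cover of Lemma
\ref{lem:cover} consists of two copies of $\Spec C[x,y]/(x,y)^2$, with
$x,y$ of weight $1$ on one copy and of weight $2$ on the other. One
coefficient of $\Nm_1-\Nm_0$ is the trace $\tr\alpha$ which appears
among the equations of $\stZ_G$ in \cite[Chapter 5]{T1}.
\end{rem}

\section{Covers as monoidal functors.}\label{sec:monoidal}

Here $S=\Spec R$, the group $G$ is any finite locally free group scheme
and $T$ is an $R$-scheme. We consider $R$-linear functors
$\Omega\colon\Loc^GR\arr\QCoh T$. Such a functor is \emph{left exact}
if it takes short exact sequences to left exact ones. A \emph{monoidal
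structure} on it consists of natural maps
$\Omega_V\otimes\Omega_W\arr\Omega_{V\otimes W}$ and a map
$\shO_T\arr\Omega_R$ which satisfy the axioms of associativity,
symmetry and unit. These maps need not be invertible. For
$\shF\in\QCoh^GT$ we put $\Omega^\shF_V=(V\otimes\shF)^G$.

\begin{thm}\label{thm:monoidal}
The rule $\shF\mapsto\Omega^\shF$, with quasi-inverse
$\Omega\mapsto\Omega_{R[G]}$, gives equivalences between:
\begin{enumerate}
\item $\QCoh^GT$ and left exact functors;
\item equivariant quasi-coherent algebras on $T$ and left exact
monoidal functors;
\item $\GCov(T)$ and the groupoid of monoidal functors which, as linear
functors, are fppf locally isomorphic to $V\mapsto V\otimes\shO_T$.
\end{enumerate}
The last equivalence commutes with base change on $T$. If $G$ is good,
the condition in \textup{3)} holds if and only if $\Omega_V$ is locally
free of rank $\rk V$ for all $V\in I$, or equivalently for all
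$V\in\Loc^GR$.
\end{thm}

An action of $G$ is the same as a left module structure over the group
algebra $P=R[G]^\vee$. Duality is an exact anti-equivalence of
$\Loc^GR$ which respects tensor products and exchanges $P$ and $R[G]$.
We may therefore work with the contravariant functors
$\Phi(V)=\Omega_{V^\vee}$. Then $\Omega^\shF$ becomes the sheaf of
homomorphisms $h_\shF(V)=\Hom_P(V,\shF)$. For an element $v$ of a
$P$-module, let $\rho_v$ be the map $p\mapsto pv$ from $P$ to that
module. Thus $x\mapsto\rho_x$ identifies $\shF$ with $h_\shF(P)$.

\begin{lem}\label{lem:multi}
Let $n\geq0$ and $\shF_1,\dots,\shF_n,\shF\in\QCoh^GT$. The formula
\[
\iota(f_1\otimes\dots\otimes f_n)=\mu\circ(f_1\otimes\dots\otimes f_n)
\]
defines a bijection between equivariant maps
$\mu\colon\bigotimes_i\shF_i\arr\shF$ and natural transformations
$\iota\colon\bigotimes_ih_{\shF_i}(V_i)\arr h_\shF(\bigotimes_iV_i)$.
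\end{lem}

\begin{proof}
Given $\iota$, the formula forces
$\mu(\otimes x_i)=\iota(\otimes\rho_{x_i})(1\otimes\dots\otimes1)$ on
local sections. Take this as the definition of $\mu$. For $v_i\in V_i$
we have $f_i\circ\rho_{v_i}=\rho_{f_i(v_i)}$, so naturality with
respect to the $\rho_{v_i}$ gives
$\iota(\otimes f_i)(\otimes v_i)=\mu(\otimes f_i(v_i))$, which is the
formula. In particular each $\mu\circ(\otimes\rho_{x_i})$ is
equivariant. The maps $\otimes\rho_{x_i}$ are equivariant and their
images locally generate $\bigotimes_i\shF_i$, so $\mu$ is equivariant.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:monoidal})]
1) Each $h_\shF$ is left exact and $h_\shF(P)=\shF$. Conversely, let
$\Phi$ be left exact, and let $p\in P$ act on $\shF=\Phi(P)$ by
$\Phi(\rho_p)$. The identity $\rho_{pv}=\rho_v\circ\rho_p$ shows that
this is a module structure and that
\[
\theta_V\colon\Phi(V)\arr h_\shF(V),\qquad
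\theta_V(x)(v)=\Phi(\rho_v)(x),
\]
is well defined. It is natural in $V$ and $\Phi$, and it is an
isomorphism for $V=P$. Every $V$ fits into an exact sequence
$0\to W\to P^r\to V\to0$, and $W\in\Loc^GR$ because $V$ is projective
over $R$. Apply $\Phi$ and $h_\shF$ to it. Since $\theta_{P^r}$ is an
isomorphism, $\theta_V$ is injective. This holds for all $V$, so
$\theta_W$ is injective too. The same two left exact sequences then
show that $\theta_V$ is surjective.

2) By Lemma \ref{lem:multi} with $n=2$ and $n=0$, the data of a
monoidal structure on $h_\shF$ are the same as equivariant maps
$\shF\otimes\shF\arr\shF$ and $\shO_T\arr\shF$. The formula in the
lemma respects composition and permutation of the factors. So its
injectivity for $n=3,2,1$ identifies the axioms of associativity,
symmetry and unit on the two sides. For $n=2,0$ it likewise identifies
monoidal transformations with algebra homomorphisms.

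3) We have
$(V\otimes\shO_T[G])^G\simeq\Hom_P(P,V\otimes\shO_T)=V\otimes\shO_T$,
so the regular representation corresponds to the forgetful functor. A
functor which is fppf locally the forgetful one is exact. Since
invariants commute with flat base change, 3) follows from 1) and 2).
Compatibility with arbitrary base change can be checked fppf locally,
where it follows from the isomorphism just written.

Finally let $G$ be good and $W\in\Loc^GR$. By \eqref{eq:good} we have
$W=\bigoplus_{V\in I}\Hom^G(V,W)\otimes V$, and in particular the
$R$-modules $\Hom^G(V,W)$ are finite projective. For any $R$-linear
$\Omega$, additivity gives a natural isomorphism
$\Omega_W\simeq\bigoplus_{V\in I}\Hom^G(V,W)\otimes\Omega_V$. Hence
$\Omega$ is locally the forgetful functor as soon as $\Omega_V$ is
locally isomorphic to $V\otimes\shO_T$ for all $V\in I$. The converse
is clear.
\end{proof}

\section{Discriminants and regularity in codimension $1$.}

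For a cover $f\colon\Spec\alA\arr Y$, let $t\colon\alA\arr\alA^\vee$ be
the map $x\mapsto\tr(x\cdot-)$, and let $s_f=\det t$ be the
discriminant. If $f$ is a $G$-cover and $\Omega_V=(V\otimes\alA)^G$,
multiplication and evaluation give a pairing
$\Omega_V\otimes\Omega_{V^\vee}\arr\alA^G=\shO_Y$ between locally free
sheaves of rank $\rk V$. Let
$\xi_V\colon\Omega_V\arr(\Omega_{V^\vee})^\vee$ be the associated map
and $s_{f,V}=\det\xi_V$. We write $v_q$ for the valuation at a regular
point $q$ of codimension $1$.

\begin{thm}\label{thm:regular}
Let $G$ be finite, \'etale and linearly reductive over $S$. Let $Y$ be
an integral noetherian $S$-scheme of positive dimension, regular in
codimension $1$, and let $f\colon X=\Spec\alA\arr Y$ be a cover of
degree $\rk G$ with an action of $G$ such that $X/G=Y$. The following
are equivalent:
\begin{enumerate}
\item $X$ is regular in codimension $1$;
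\item $v_q(s_f)<\rk G$ for all $q\in Y$ of codimension $1$.
\end{enumerate}
They imply that $f$ is generically a torsor, that $f\in\stZ_G(Y)$, that
the geometric stabilizers in codimension $1$ are cyclic, and that $X$
is normal if $Y$ is. If $G$ is good, they are also equivalent to:
\begin{enumerate}[start=3]
\item $f$ is a $G$-cover and $v_q(s_{f,V})\le\rk V$ for all such $q$
and all $V\in I$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{T1} the action is assumed generically faithful, and the
equality $\deg f=\rk G$ is treated as a consequence. It has to be
assumed, as it is in the corresponding part of \cite[Theorem C]{T2}:
consider three copies of $Y$ permuted by $S_3$.
\end{rem}

We use two standard facts about a totally and tamely ramified extension
of discrete valuation rings of degree $n$. Its discriminant has
valuation $n-1$, and if it is Galois then its group is cyclic
\cite[III, \S6 and IV, \S2]{Se}.

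\begin{lem}\label{lem:local}
Let $O$ be a strictly Henselian discrete valuation ring with
uniformizer $\pi$ and valuation $v$. Let $B$ be a local, finite and
flat $O$-algebra whose rank $n$ is invertible in $O$. Then
$v(\det t)\geq n-1$, with equality if and only if $B$ is regular. In
that case $\pi$ kills $\Coker t$.
\end{lem}

\begin{proof}
Let $\mm$ be the maximal ideal of $B$. The residue extension is purely
inseparable of degree dividing $n$, so it is trivial and $B/\mm$ has
length $1$ over $O$. Elements of $\mm$ are nilpotent modulo $\pi$, so
$\tr(\mm)\subseteq\pi O$. We obtain a $B$-linear map
\[
\tau=\pi^{-1}t|_{\mm}\colon\mm\arr B^\vee,\qquad
v(\det\tau)=v(\det t)+1-n .
\]
This proves the inequality, and shows that equality holds exactly when
$\tau$ is an isomorphism. If $B$ is regular, equality is the first fact
recalled above.

Suppose that $\tau$ is an isomorphism. Then $\pi B^\vee=t(\mm)$, so
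$\pi$ kills $\Coker t$. Moreover $\End_B(\mm)=\End_B(B^\vee)=B$. Lift a
non zero element of the socle of $B/\pi B$ to $b\in B$, and put
$z=b/\pi\in B[1/\pi]$. Then $z\mm\subseteq B$ and $z\notin B$. As $z$
is not an endomorphism of $\mm$, we have $z\mm=B$. So $\mm=z^{-1}B$ is
principal and $B$ is regular.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:regular})]
Put $d=\rk G$, which is invertible on $Y$. Fix $q$ and pass to the
strict Henselization $O$ of $\shO_{Y,q}$. This affects neither
regularity nor valuations, and $G$ becomes constant. The algebra
$A=\alA\otimes O$ is a product of $r$ local algebras, which $G$
permutes transitively because $A^G=O$. Let $B$ be one of them and $H$
its stabilizer. Then $\rk B=|H|=d/r=:n$ and $B^H=O$. The number
$v_q(s_f)$ is $r$ times the valuation of the discriminant of $B$. By
Lemma \ref{lem:local}, it is less than $rn$ if and only if $B$ is
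regular. This proves that 1) and 2) are equivalent.

Assume that they hold. The fraction field of $B$ has degree $|H|$ over
its field of $H$-invariants, so it is Galois with group $H$. Hence $f$
is generically a torsor. The extension is totally and tamely ramified,
so $H$ is the geometric stabilizer and is cyclic. If $Y$ is normal then
so is $X$ by Serre's criterion, since $f$ is finite and flat.

To see that $f$ is a $G$-cover, work over the strict Henselization at
any point of $Y$. Each $g\in G$ has the same characteristic polynomial
on $\alA$ as on the regular representation, because this is so
generically. By the theorems of Maschke and Brauer--Nesbitt, a
representation over a field in which $d$ is invertible is determined by
these polynomials. So the closed fibre of $\alA$ is free of rank one
over the group algebra. Lifting a generator and applying Nakayama's
lemma, we find that $\alA$ is \'etale locally the regular
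representation. As $Y$ is integral and its generic point maps to $\BG$,
the map $Y\arr\GCov$ factors through $\stZ_G$.

Finally let $G$ be good and let $f$ be a $G$-cover. Since $d$ is
invertible, $(V\otimes\alA^\vee)^G=(\Omega_{V^\vee})^\vee$. The trace
is multiplication by $d$ on $\alA^G=\shO_Y$, so the equivariant map $t$
induces $d\,\xi_V$ on $\Omega_V$. By \eqref{eq:good}, and because
$\xi_{V^\vee}$ is the transpose of $\xi_V$,
\[
t=\bigoplus_{V\in I}d\,\xi_{V^\vee}\otimes\mathrm{id}_V,\qquad
v_q(s_f)=\sum_{V\in I}\rk V\cdot v_q(s_{f,V}).
\]
Applying \eqref{eq:good} to $\shO_Y[G]$ gives
$\sum_{V\in I}(\rk V)^2=d$. Applying it to $\shO_Y$ shows that one
$V\in I$ has rank one and trivial action over $Y$; for this $V$ the map
$\xi_V$ is invertible. So 3) implies $v_q(s_f)\le d-1$. Conversely,
assume 2). By Lemma \ref{lem:local}, a uniformizer at $q$ kills
$\Coker t$ there, and hence kills $\Coker\xi_{V^\vee}$. This module has
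at most $\rk V$ generators, so its length $v_q(s_{f,V})$ is at most
$\rk V$.
\end{proof}

\end{document}
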